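# Domino tilings of Möbius bands and Klein bottles of every size, and a factorization theorem for graphs with an involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perkinson gave a bijection between the domino tilings of a Möbius board with both sides even and weighted tilings of a rectangle. We extend it to weighted graphs of arbitrary genus having an involution with planar quotient, and we identify the exact obstruction to it. This gives a common generalization of Perkinson's theorem and Ciucu's factorization theorem. It also determines all Möbius, Klein, cylindrical and toroidal boards for which the weighted-count identity holds. For the Möbius and Klein boards where it fails, we give a modified bijection and an exact formula for the missing tilings. Finally, we find the exact power of 2 dividing the number of tilings of the square projective board.

## 1. Introduction

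Let $m,n\ge2$ with $mn$ even. Let $R$ be the grid with cells $(r,c)$, where $1\le r\le m$ and $1\le c\le n$. We call $R$ *open* if it is the plain rectangle. We call it *closed* if, in addition, $(m,c)$ is adjacent to $(1,c)$ for every $c$; in that case we assume $m\ge3$.

A *board* $G$ is obtained from $R$ by adding *seam dominoes* $s_r$ joining $(r,n)$ to $(\sigma r,1)$. There are four kinds.

| | $R$ open | $R$ closed |
|---|---|---|
| twisted: $\sigma r=m+1-r$ | Möbius band | Klein bottle |
| untwisted: $\sigma r=r$ | cylinder | torus |

Tilings are perfect matchings. We write $M(G)$ for their number, or for their total weight when edges are weighted.

A tiling $T$ of $R$ is called *ordinary*. Let $b(T)$ be the number of its horizontal dominoes that meet the last column, and put
$$k(T)=\lceil b(T)/2\rceil .$$
If $R$ is open, the rows of these dominoes alternate in parity, so $k(T)$ counts those in rows $m,m-2,\dots$. For even $m$ these are the marked dominoes of [12].

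### Previous results

For Möbius boards with $m$ and $n$ both even, Florescu, Morar, Perkinson, Salter and Xu [6] proved that
$$M(G)=\sum_{T\text{ ordinary}}2^{k(T)},\tag{1}$$
and asked for a bijection. Perkinson [12] found one. Earlier, belcastro [2] treated boards two cells wide combinatorially.

Ciucu's factorization theorem [4] cuts a symmetric plane bipartite graph along its axis. He extended it to certain non-bipartite plane graphs, including cylinders of odd circumference [5, Theorem 6.2].

The totals $M(G)$ for twisted boards are known by Pfaffian methods [10, 13]; see [3] for corrections concerning the Klein bottle. Our concern is with bijections and refined counts.

### New results

Every board has the involution
$$\tau(r,c)=(\sigma r,\,n-c)\quad(c<n),\qquad \tau(r,n)=(r,n).$$
It exchanges $s_r$ with the horizontal domino of $R$ at $(r,n)$. Following [12], the *seam cycles* of a tiling $S$ are the cycles of $S\triangle\tau S$ that meet the last column. The *shift class* of $S$ consists of the tilings obtained by replacing $S$ with $\tau S$ on some of its seam cycles.

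**Theorem 1.** Every board satisfies $M(G)\ge\sum_T2^{k(T)}$. Equality holds if and only if

- $G$ is a Möbius or Klein board and $n$ is even, or
- $G$ is a cylinder or torus and $n$ is odd.

In these cases (1) holds bijectively: every shift class contains exactly one ordinary tiling $T$, and it has $2^{k(T)}$ members.

The Möbius case with $m$ even is Perkinson's theorem, and the cylinder case is essentially Ciucu's. The method needs neither a lattice nor a surface of small genus.

**Theorem 2.** Let $G$ be a graph with an involution $\tau$ and $\tau$-invariant edge weights. Let $a_1,\dots,a_m$ be the fixed vertices. Assume that

1. $G-\{a_1,\dots,a_m\}$ has a proper colouring by $\mathbb Z/2$ that $\tau$ reverses;
2. the quotient $G/\tau$ can be drawn in a disc with $a_1,\dots,a_m$ on the boundary in this order.

Form $G'$ by deleting, for each $i$, the edges from $a_i$ to non-fixed vertices of colour $i\bmod 2$, and halving the weight of every edge between two fixed vertices. Then
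$$M(G)=2^{m/2}M(G'),$$
and this identity comes from a partition of the perfect matchings of $G$ into shift classes.

Both theorems follow from an exact obstruction formula, Theorem 7, which also allows fixed vertices inside the disc.

The twisted boards left out of the equality case have $m=2h$ and $n$ odd. Call a seam cycle of $S$ *bad* if it contains two cells of the last column, exactly one of which is covered by a seam domino of $S$. Let $J(S)$ be the number of bad cycles, and let $W_j$ be the number of tilings with $J=j$.

**Theorem 3.** Let $G$ be a Möbius or Klein board with $m=2h$ and $n$ odd.

**(a)** Shifting gives a bijection from pairs $(T,\mathcal D)$ to the tilings of $G$. Here $T$ is a tiling using no $s_r$ with $r$ even, and $\mathcal D$ is a set of its horizontal dominoes that meet the last column in even rows. The tiling $T$ has exactly $J(T)$ seam dominoes. In particular, $W_0$ is the right side of (1).

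**(b)** Let $e_i$ be the elementary symmetric polynomials. For $0\le j\le h$,
$$W_j=(-1)^{\binom{h-j}2}\,2^j\,e_{h-j}(L_1,\dots,L_h),\qquad L_l=2\sinh(n\operatorname{arsinh}\cos\theta_l).$$
For the Möbius board, $\theta_l=\frac{(2l-1)\pi}{m+1}$. For the Klein board, $\theta_l=\frac{(2l-1)\pi}{m}$ if $h-j$ is even, and $\theta_l=\frac{(2l-2)\pi}{m}$ if $h-j$ is odd.

**(c)** Let $m,n\to\infty$ with $n/m\to\rho\in(0,\infty)$, and put $q=e^{-\pi\rho}$. For a uniformly random Möbius tiling and every real $\vartheta$,
$$\mathbb E\big[(\cos\vartheta)^J\big]\longrightarrow\frac{\sum_{j\in\mathbb Z}q^{j^2/2}\cos j\vartheta}{\sum_{j\in\mathbb Z}q^{j^2/2}} .$$

**(d)** No local change of weights repairs (1) for the Möbius board. Precisely, fix $m$ and $K$. Let $w(T)$ depend only on the pattern of dominoes meeting the first $K$ or last $K$ columns, and not on $n$. Then $M(G)\ne\sum_{T\text{ ordinary}}w(T)$ for all large odd $n$.

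For example, take $\vartheta=\pi/2$ and $\rho=1$ in (c). The right side of (1) then accounts for a limiting fraction $0.7018\ldots$ of all tilings.

Theorem 2 also applies to the doubly twisted board, which the formulas of [10] do not cover. The $n\times n$ *projective board* is the square grid with extra edges $(r,n)\sim(n+1-r,1)$ and $(n,c)\sim(1,n+1-c)$ for all $r$ and $c$. Opposite corners are thus joined by two edges.

**Theorem 4.** For even $n$, the number of tilings of the $n\times n$ projective board is $2^{n/2}$ times an odd number.

The idea of superposing a matching on its mirror image is due to Ciucu [4], and on the Möbius band to Perkinson [12]. The proof in [12] uses a global count of colours, which gives no information when $m$ is odd. We replace it with a computation along a single path in the quotient.

## 2. Shift classes for an arbitrary involution

Graphs are finite and loopless, and may have parallel edges. Let $\tau$ be an automorphism of $G$, acting on vertices and edges, with $\tau^2=1$.

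Choose a set $A=\{a_1,\dots,a_m\}$ of fixed vertices, the *axis*. Call the other fixed vertices *poles*. We assume that $\tau$ fixes every edge with both ends in $A$. This can always be arranged by redefining $\tau$ on those edges.

A *spoke* is an edge that has an end in $A$ and is not fixed by $\tau$. Choose a *seam* $\Sigma$, that is, a set containing exactly one spoke from each pair $\{e,\tau e\}$. A perfect matching is *ordinary* if it avoids $\Sigma$. Let $b(S)$ be the number of spokes in a perfect matching $S$.

For a board we take $a_r=(r,n)$ and $\Sigma=\{s_1,\dots,s_m\}$.

The set $S\triangle\tau S$ is a disjoint union of alternating cycles, possibly of length two.

**Lemma 5.** Let $C$ be a cycle of $S\triangle\tau S$ through a fixed vertex $x_0$, with vertices $x_0,\dots,x_{2\ell-1}$ in order. Then $\tau$ acts on $C$ as the reflection $x_t\mapsto x_{-t}$, so the fixed vertices on $C$ are exactly $x_0$ and $x_\ell$. The perfect matching $S'=S\triangle C$ satisfies $S'\triangle\tau S'=S\triangle\tau S$. It has the same weight as $S$ for all $\tau$-invariant weights.

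*Proof.* The map $\tau$ preserves $S\triangle\tau S$ and fixes $x_0$, so $\tau C=C$. It exchanges the edge of $S$ at $x_0$ with the edge of $\tau S$ at $x_0$, so it reflects $C$. Next,
$$S'\triangle\tau S'=S\triangle C\triangle\tau S\triangle C=S\triangle\tau S.$$
Finally, $S'$ arises from $S$ by replacing $S\cap C$ with $\tau(S\cap C)$. ∎

A *seam cycle* of $S$ is a cycle of $S\triangle\tau S$ that meets $A$. Let $c(S)$ be the number of seam cycles. Replacing $S$ by $S\triangle C$ for a seam cycle $C$ is a *shift*. By Lemma 5, shifts partition the perfect matchings into *shift classes*, and the class of $S$ has $2^{c(S)}$ members of equal weight.

Put $t_i=1$ if $S$ covers $a_i$ by an edge of $\Sigma$, and $t_i=0$ otherwise. A seam cycle is *bad* if it contains two axis vertices $a_i,a_j$ with $t_i\ne t_j$.

**Lemma 6.** All members of a shift class have the same bad cycles. The class contains exactly one ordinary matching if it has no bad cycle, and none otherwise. Moreover $c(S)\ge\lceil b(S)/2\rceil$, with equality if there is at most one pole.

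*Proof.* A shift along $C$ changes $t_i$ exactly for the one or two vertices $a_i$ on $C$. An axis vertex on no seam cycle is covered by a fixed edge, so it has $t_i=0$. The first two assertions follow.

The seam cycles contain $b(S)$ axis vertices in total. Each contains either two axis vertices, or one axis vertex and one pole. This gives the last assertion. ∎

Let $T$ range over the ordinary matchings and $\mathcal C$ over the sets of seam cycles of $T$. By Lemma 6, the map
$$\Phi(T,\mathcal C)=T\triangle\bigcup\mathcal C$$
is always a weight-preserving injection. Its image is the set of matchings with no bad cycle.

## 3. The obstruction formula

Let $H=G/\tau$. Its vertices are the vertex orbits. Its edges are the orbits of those edges whose ends lie in different vertex orbits.

Suppose $H$ is drawn in a closed disc $D$ and meets the boundary exactly at $a_1,\dots,a_m$, in this order. Fix a boundary point $*$ between $a_m$ and $a_1$.

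Let $H^\circ$ be $H$ with the poles deleted and the edges inside $A$ deleted. An *arc* is a path in $H^\circ$ that joins two axis vertices and contains no other. An arc $\gamma$ cuts $D$ in two. Its *inside* is the part not containing $*$, and $z(\gamma)$ denotes the number of poles inside. By Lemma 5, a seam cycle through two axis vertices projects to an arc.

Choose any colouring $\chi$ of the non-pole vertices by $\mathbb Z/2$ such that
$$\chi(a_i)=i,\qquad \chi(\tau v)=\chi(v)+1\quad\text{if }\tau v\ne v.\tag{2}$$
It need not be proper. Call an edge of $H^\circ$ a *defect* if its lifts outside $\Sigma$ have both ends of the same colour. This is well defined: an edge at $A$ has one such lift, and any other edge has two, which are both monochromatic or both not. Let $d(\gamma)$ be the number of defects on $\gamma$.

**Theorem 7.** Suppose a seam cycle contains $a_i$ and $a_j$, where $i<j$, and projects to the arc $\gamma$. Then
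$$j-i-1\equiv z(\gamma)\pmod 2,\tag{3}$$
and the cycle is bad if and only if $z(\gamma)+d(\gamma)$ is odd.

*Proof.* Consider a fixed vertex $x$. If $x$ lies on a cycle of $S\triangle\tau S$, that cycle projects to a path joining $x$ to another fixed vertex, with none in between. Otherwise the edge of $S$ at $x$ is fixed by $\tau$, so it joins $x$ to another fixed vertex.

In this way the fixed vertices are paired by paths in $H$. These paths are disjoint, because they are images of disjoint $\tau$-invariant subgraphs. One of them is $\gamma$, and each of the others lies on one side of $\gamma$. Hence the number of fixed vertices inside $\gamma$ is even. That number is $j-i-1+z(\gamma)$, which proves (3).

Now follow half of the cycle, $a_i=x_0,x_1,\dots,x_\ell=a_j$. Call its edges $g_1,\dots,g_\ell$, and choose the half with $g_1\in S$. We work modulo 2 and write $[\,\cdot\,]$ for an indicator. By (2),
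$$\chi(x_{t-1})+\chi(x_t)=1+[g_t\text{ projects to a defect}]+[g_t\in\Sigma].$$
Here $\ell\ge2$, and only $g_1$ and $g_\ell$ are spokes. Summing over $t$ gives
$$i+j=\ell+d(\gamma)+t_i+[g_\ell\in\Sigma].$$
If $\ell$ is odd, then $g_\ell\in S$ and $[g_\ell\in\Sigma]=t_j$. If $\ell$ is even, then $\tau g_\ell\in S$ and $[g_\ell\in\Sigma]=t_j+1$. In both cases
$$t_i+t_j=i+j+1+d(\gamma).\tag{4}$$
Together with (3), this gives $t_i+t_j=z(\gamma)+d(\gamma)$. ∎

The criterion can be checked face by face. Call a face of $H^\circ$ *frustrated* if the number of poles in it, plus the number of defects having it on exactly one side, is odd. Summing over the faces inside $\gamma$ shows that **a seam cycle is bad exactly when its arc encloses an odd number of frustrated faces**.

**Proof of Theorem 2.** Let the axis consist of all fixed vertices, and let $\Sigma$ be the set of deleted edges. Extend the given colouring by $\chi(a_i)=i$. There are no poles and no defects, so no cycle is bad and $\Phi$ is a bijection.

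If an ordinary matching $T$ has $v$ edges inside $A$, then $c(T)=m/2-v$. Its class therefore has total weight $2^{m/2}$ times the weight of $T$ in $G'$. ∎

### The scope of Theorem 2

*Plane graphs.* Let $G$ be a plane graph symmetric about a line, and suppose its part strictly above the line is bipartite. Colour the lower part oppositely to its mirror image. Every edge crossing the line joins a vertex to its own image, so both hypotheses hold. The graphs in Ciucu's theorems [4, 5] are of this kind.

*The projective plane.* Let $G$ be a non-bipartite graph cellularly embedded in the projective plane, with all faces of even length. Suppose $G$ is invariant under a reflection whose mirror line contains a vertex. Then both hypotheses hold automatically.

To see this, lift $G$ to the sphere, with the mirror as equator. The lift is connected and bipartite. The antipodal map reverses its colours, since $G$ is not bipartite. The equatorial reflection fixes a vertex, so it preserves colours, and hence no edge crosses the equator. The composite of the two maps is a colour-reversing half-turn. Deleting the mirror vertices from $G$ leaves the part in the open northern hemisphere, on which $\tau$ acts as this half-turn. The quotient of the closed hemisphere is a disc.

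*Arbitrary genus.* Draw any graph $H$ in a disc, with boundary vertices $a_i$. Replace each interior vertex $u$ by two vertices $u_0,u_1$, and each interior edge $uv$ by $u_0v_1$ and $u_1v_0$. Join $a_i$ to both copies of each of its interior neighbours. The resulting graph $G$ satisfies both hypotheses.

If the interior vertices induce a triangulation on $N$ vertices, then $G$ contains a simple bipartite graph with $2N$ vertices and $6N-12$ edges. By Euler's formula, its Euler genus is at least $N-4$.

## 4. Proof of Theorem 1

The inequality follows from Lemma 6, since $c(T)\ge k(T)$.

We first draw the quotient. Let $Y=[\frac12,m+\frac12]$ if $R$ is open, and $Y=\mathbb R/m\mathbb Z$ if $R$ is closed. Place the cell $(r,c)$ at the point $(x,y)=(c,r)$ of $[0,n]\times Y$, with $(n,y)$ glued to $(0,\sigma y)$. The quotient by $\tau$ is $[n/2,n]\times Y$, with $(n/2,y)$ glued to $(n/2,\sigma y)$.

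For a twisted board, this folds one side of a rectangle, or one boundary circle of an annulus, onto a segment. The result is a disc. For an untwisted board the quotient is a rectangle or an annulus, and in the latter case we cap the circle $x=n/2$.

Push the edges of the last column slightly into the disc, and take $*=(n,m+\frac12)$. Theorem 7 now applies to every board.

**Case 1: twisted with $m,n$ even, or untwisted with $n$ odd.** Here $m$ is even and there are no poles. The colouring $\chi(r,c)=r+c+n$ satisfies (2) and is proper on $R$. So there are no defects and no bad cycles. Lemma 6 gives the bijection, with $c(T)=k(T)$.

**Case 2: twisted with $m$ odd and $n$ even.** Put $\mu=(m+1)/2$ and $\nu=n/2$. The only pole is the cell $(\mu,\nu)$.

Set $\chi(r,c)=r+c$ if $c>\nu$, or if $c=\nu$ and $r<\mu$. Set $\chi(r,c)=r+c+1$ on the other non-pole cells. Since $\tau$ preserves the parity of $r+c$, this colouring satisfies (2).

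Every edge of $H^\circ$ has a lift outside $\Sigma$ in columns $\nu,\dots,n$. Among these lifts, the monochromatic ones are

- the edges $(r,\nu)\sim(r,\nu+1)$ with $r>\mu$;
- if $R$ is closed, the edges $(m,c)\sim(1,c)$ with $\nu<c<n$.

In the coordinates $(x,y)$, draw the polygonal curve
$$(\nu,\mu)\to(\nu+\tfrac12,\mu+\tfrac12)\to(\nu+\tfrac12,m+\tfrac12)\to(n,m+\tfrac12)$$
from the pole to $*$. It crosses every defect once and meets no other edge of $H^\circ$.

An arc crosses this curve an odd number of times exactly when it separates the pole from $*$. Hence $d(\gamma)\equiv z(\gamma)$ for every arc, and no cycle is bad. Since there is only one pole, Lemma 6 again gives the bijection, with $c(T)=k(T)$.

**Case 3: twisted with $n$ odd.** Rows $r$ and $\sigma r$ together form a cycle of length $2n$, and $\tau$ exchanges its two perfect matchings. Each of them contains exactly one of $s_r$ and $s_{\sigma r}$, because $n$ is odd. So a tiling by horizontal dominoes has a bad cycle, and the inequality is strict.

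**Case 4: untwisted with $n$ even.** For the ordinary tiling $T$ by horizontal dominoes, every row is a seam cycle. Thus $c(T)=m>k(T)$, and the inequality is strict. ∎

For example, the rectangle with three rows and four columns has three tilings with $k=2$ and eight with $k=1$. The corresponding Möbius board therefore has $28$ tilings, in agreement with [10].

Applying the bijection twice reduces a Klein bottle to a plain rectangle.

**Corollary 8.** For odd $m\ge3$ and even $n$, the Klein board has
$$\sum_T2^{\,k(T)+k(T^{\mathsf t})}$$
tilings. The sum is over tilings of the plain $m\times n$ rectangle, and $T^{\mathsf t}$ is the transposed tiling.

*Proof.* The ordinary tilings of the Klein board are, after transposition, the tilings of a cylinder of odd circumference $m$. The involution of this cylinder preserves the set of edges within the original column $n$. By Lemma 5, its shifts preserve the number $v$ of dominoes within that column, and hence preserve $k=(m+1)/2-v$. Now compose the two bijections of Theorem 1. ∎

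## 5. Proof of Theorem 3

### Part (a)

There are no poles. By (3), every seam cycle contains one even and one odd axis vertex. So each class contains exactly one tiling $T$ with $t_r=0$ for all even $r$.

In this tiling, each bad cycle carries one seam domino and each other cycle carries none. Each seam cycle carries exactly one horizontal domino of $T$ that meets the last column in an even row, and every such domino lies on a seam cycle. Shifting along the cycles of the dominoes in $\mathcal D$ gives the bijection.

### Part (b)

Define the *flux* of a tiling by $\phi=\sum_{r\text{ odd}}t_r-\sum_{r\text{ even}}t_r$. Let $N_\phi$ be the number of tilings with flux $\phi$. A bad cycle contributes $\pm1$ to the flux, and a shift along it reverses the sign. Other cycles contribute $0$. Therefore
$$\sum_\phi N_\phi x^\phi=\sum_jW_j\Big(\frac{x+x^{-1}}2\Big)^j.\tag{5}$$
The same relation between arcs and heights appears in the folded dimer model of [9]. We compute $N_\phi$ by a transfer matrix of minors, in the spirit of [5, 8].

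*One column.* Let $O$ be the set of odd rows, so that $\sigma O$ is the set of even rows. Suppose horizontal dominoes enter a column from the left in the rows of $I$ and from the right in the rows of $I'$. Put $X=I\triangle O$ and $X'=I'\triangle\sigma O$.

Call a bijection $X\to X'$ *admissible* if it fixes every even row, and either fixes each odd row or moves it to an adjacent row. An admissible bijection can exist only if $I\cap I'=\emptyset$. In that case it fixes $X\cap X'$ and matches the odd rows outside $I\cup I'$ with adjacent even rows outside $I\cup I'$. So admissible bijections correspond exactly to completions of the column by vertical dominoes.

Fix $p=|X|=|X'|$. Let $E$ be the $m\times m$ matrix with $E_{r,r'}=1$ when $r$ is odd and $|r-r'|=1$, and zeros elsewhere. For the Klein board, also set $E_{1,m}=\epsilon:=(-1)^{p-1}$. For the Möbius board put $\epsilon=0$.

The nonzero terms of the minor $\det(1+E)[X,X']$ correspond to the admissible bijections. Such a bijection preserves order, except that it may move row $1$ to row $m$. That move gives the sign $(-1)^{p-1}$, which $\epsilon$ cancels. So the minor counts the completions.

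*All columns.* For $1\le c<n$, let $I_c$ be the set of rows in which a domino joins columns $c$ and $c+1$. Let $I_n=\{r:t_r=1\}$ and $I_0=\sigma I_n$. Put $X_c=\sigma^c(I_c)\triangle O$. Since $n$ is odd, $X_n=X_0$. All the sets $X_c$ have size $p=h+\phi$.

Let $\Pi$ be the permutation matrix of $\sigma$, and let $U=(1+E)\Pi$. Apply the symmetry $\sigma^{c-1}$ to column $c$. The number of its completions is then seen to be
$$\det(1+E)[X_{c-1},\sigma X_c]=(-1)^{\binom p2}\det U[X_{c-1},X_c].\tag{6}$$
By the Cauchy–Binet formula, and because $n$ is odd,
$$N_\phi=(-1)^{\binom p2}[x^p]\det(1+xU^n).$$

*Eigenvalues.* List the odd rows first, followed by their images under $\sigma$. In this basis
$$U=\begin{pmatrix}B&1\\1&0\end{pmatrix},\qquad B_{r,r'}=E_{r,\sigma r'} .$$
The symmetric matrix $B$ represents $E+E^{\mathsf t}$ on $\sigma$-invariant vectors. For $0\le\theta<\pi$, the vector $v_r=\cos\big((r-\frac{m+1}2)\theta\big)$ is nonzero and $\sigma$-invariant. It is an eigenvector with eigenvalue $2\cos\theta$ provided that $v_0=\epsilon v_1$.

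For $\epsilon=0,-1,1$ respectively, this condition holds at the $h$ angles
$$\frac{(2l-1)\pi}{m+1},\qquad\frac{(2l-1)\pi}{m},\qquad\frac{(2l-2)\pi}{m}\qquad(1\le l\le h).$$
Each angle $\theta_l$ gives two eigenvalues $e^{u}$ and $-e^{-u}$ of $U$, where $\sinh u=\cos\theta_l$. Hence $\det(1+xU^n)=\prod_l(1+L_lx-x^2)$, and
$$N_\phi=(-1)^{\binom{h+\phi}2}[x^\phi]\prod_{l=1}^h(L_l+x^{-1}-x).\tag{7}$$

*Comparison.* Expand the product as $\sum_je_{h-j}(L)(x^{-1}-x)^j$. The $j$th term contributes to $N_\phi$ only if $\phi=2i-j$ for some $i$. Then $p\equiv h-j \pmod 2$, so the angles are those stated in the theorem.

The coefficient of $x^{2i-j}$ in $(x^{-1}-x)^j$ is $(-1)^i\binom ji$. Also $\binom{h-j+2i}2\equiv\binom{h-j}2+i\pmod 2$. Thus
$$\sum_\phi N_\phi x^\phi=\sum_j(-1)^{\binom{h-j}2}e_{h-j}(L)\,(x+x^{-1})^j .$$
Comparing with (5) proves (b).

For $m=4$ and $n=3$, the formula gives $(W_0,W_1,W_2)=(19,14,4)$ on the Möbius band and $(50,28,4)$ on the Klein bottle.

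### Part (c)

Put
$$\alpha_l=\operatorname{arsinh}\sin\frac{(l-\frac12)\pi}{m+1},\qquad 0<\alpha_1<\dots<\alpha_h.$$
After reordering, the Möbius values of $L_l$ are $(-1)^{h-l}\,2\sinh n\alpha_l$.

We use the factorization $y^{-1}-y+x^{-1}-x=y^{-1}(1+y/x)(1-yx)$ in (7), replacing $x$ by $-x$ if necessary. It shows that the numbers $N_\phi$ are proportional to the absolute values of the coefficients of
$$\prod_{l=1}^h(1+y_l/x)(1-y_lx),\qquad y_l=(-1)^le^{-n\alpha_l}.$$

For fixed $l$ we have $y_l\to(-1)^lq^{l-1/2}$. Moreover $\alpha_l$ is at least a positive constant times $l/m$, so $|y_l|\le e^{-\delta l}$ for a fixed $\delta>0$. The products therefore converge, in the $\ell^1$ norm of their coefficients, to
$$\prod_{l\ge1}(1+Q^l/\xi)(1+Q^{l-1}\xi)=\frac{\sum_{j\in\mathbb Z}Q^{j(j-1)/2}\xi^j}{\prod_{l\ge1}(1-Q^l)},\qquad Q=-q,\quad\xi=q^{1/2}x.$$
The equality is Jacobi's triple product identity.

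The absolute value of the coefficient of $x^j$ is proportional to $q^{j^2/2}$. So the flux converges in total variation to this discrete Gaussian law; compare [7] for the torus. Putting $x=e^{i\vartheta}$ in (5) proves (c).

### Part (d)

Let $\alpha=\sum_l\alpha_l$, and let $n\to\infty$ through odd values. An ordinary tiling has $p=h$. By (6), the number of ordinary tilings with prescribed patterns at the two ends is an $h\times h$ minor of $U^{n-2K}$, up to a fixed sign.

The matrix $U$ is real symmetric, and its eigenvalues have moduli $e^{\pm\alpha_l}$. Exactly one product of $h$ eigenvalues has modulus $e^\alpha$. All others have modulus at most $e^{\alpha-2\alpha_1}$. Hence, for some constant $C$,
$$\sum_Tw(T)=e^{n\alpha}\big(C+O(e^{-2n\alpha_1})\big).$$

On the other hand, (b) gives
$$W_0=e^{n\alpha}\big(1+O(e^{-2n\alpha_1})\big),\qquad W_1=(2+o(1))\,e^{n(\alpha-\alpha_1)},$$
and $W_j=O(e^{n(\alpha-2\alpha_1)})$ for $j\ge2$. Thus
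$$M(G)=e^{n\alpha}\big(1+(2+o(1))e^{-n\alpha_1}\big).$$
Whatever the value of $C$, the two expressions differ for all large odd $n$. ∎

## 6. Proof of Theorem 4

Let $G$ be the $n\times n$ projective board, with $n$ even. We apply Theorem 2 to $\tau(r,c)=(c,r)$, with $a_i=(i,i)$.

Colour $(r,c)$ by $r+c+1$ if $r<c$, and by $r+c$ if $r>c$. This colouring is proper on the off-diagonal cells, and $\tau$ reverses it.

The quotient is the triangle $r\le c$ with extra edges $(r,n)\sim(1,n+1-r)$ for $2\le r\le n$. These can be drawn as nested curves around the corner $(1,n)$. The diagonal cells then lie on the outer face in order. Hence
$$M(G)=2^{n/2}M(G').$$

Merge the two edges of weight $\frac12$ between $(1,1)$ and $(n,n)$ into one edge of weight $1$. Then $G'$ consists of the staircase
$$P=\{(r,c):r<c\}\cup\{(i,i):i\text{ odd}\}$$
and its image under the half-turn $\kappa$ of the square. A cell of $P$ is joined to its own image once if it lies in row $1$, and once if it lies in column $n$.

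It remains to show that $M(G')$ is odd. Modulo 2, it equals the determinant of the adjacency matrix. So we show that this matrix has zero kernel over $\mathbb F_2$; see [1] for this approach to parity.

If the kernel contains some $\psi\ne0$, then $\psi$ or $\psi+\kappa\psi$ is a nonzero $\kappa$-invariant kernel vector. It therefore suffices to show that an invariant kernel vector $\psi$ vanishes on $P$.

Restrict $\psi$ to $P$. Extend it by $\psi(0,c)=\psi(1,c)$ for $1\le c\le n$, by $\psi(r,n+1)=\psi(r,n)$ for $1\le r<n$, and by zero elsewhere. The four values around each cell of $P$ then sum to zero. So on $P$ we may define
$$f(r,c)=\psi(r,c-1)+\psi(r+1,c)=\psi(r-1,c)+\psi(r,c+1),$$
$$g(r,c)=\psi(r,c-1)+\psi(r-1,c)=\psi(r+1,c)+\psi(r,c+1).$$
These expressions show that $f(r,c)=f_{r+c}$ depends only on $r+c$, and that $g$ is constant on each diagonal with $c>r$.

For $2\le c\le n-1$, the boundary conditions give
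$$f(1,c)=g(1,c+1)=g(n-c,n)=f(n-c+1,n).$$
They also give $f(1,n)=0$. Hence
$$f_s=f_{2n+2-s}\quad(3\le s\le2n-1),\qquad f_{n+1}=0.\tag{8}$$

For odd $i$ we have $f_{2i}=\psi(i,i-1)+\psi(i+1,i)=0$. For even $i<n$, the number $n+1-i$ is odd, so $f_{2i}=0$ by (8).

Put $x_i=\psi(i,i)$. Then $x_i=0$ for even $i$, and $f_{2i+1}=x_i+x_{i+1}$. By (8), the sum $x_i+x_{n+1-i}$ does not depend on $i$. At $i=n/2$ it equals $f_{n+1}=0$. One of $i$ and $n+1-i$ is even, so every $x_i$ vanishes. Thus $f$ vanishes identically.

It follows that $\psi(1,c)=\psi(1,c+1)$ for $1\le c<n$, so $\psi$ equals $x_1=0$ on the first row. For $2\le r<c$, the equation $f(r-1,c)=0$ gives $\psi(r,c)=\psi(r-1,c-1)$. By induction on $r$, we conclude that $\psi=0$ on $P$. ∎

For $n=2$ and $n=4$, the numbers of tilings are $6=2\cdot3$ and $228=4\cdot57$.

## References

1. G. T. Barkley and R. I. Liu, *Channels, billiards, and perfect matching 2-divisibility*, Electron. J. Combin. 28 (2021).
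2. s.-m. belcastro, *Domino tilings of $2\times n$ grids (or perfect matchings of grid graphs) on surfaces*, J. Integer Seq. 26 (2023), Article 23.5.6.
3. D. Cimasoni, *The dimer and Ising models on Klein bottles*, arXiv:2010.11047.
4. M. Ciucu, *Enumeration of perfect matchings in graphs with reflective symmetry*, J. Combin. Theory Ser. A 77 (1997), 67–97.
5. M. Ciucu, *A new solution for the two dimensional dimer problem*, arXiv:2102.07229.
6. L. Florescu, D. Morar, D. Perkinson, N. Salter and T. Xu, *Sandpiles and dominos*, Electron. J. Combin. 22 (2015), P1.66.
7. R. Kenyon, N. Sun and D. B. Wilson, *On the asymptotics of dimers on tori*, arXiv:1310.2603.
8. E. H. Lieb, *Solution of the dimer problem by the transfer matrix method*, J. Math. Phys. 8 (1967), 2339–2341.
9. M. Lis, L. Rey and K. Ryan, *Conformally invariant boundary arcs in double dimers*, arXiv:2409.18015.
10. W. T. Lu and F. Y. Wu, *Close-packed dimers on nonorientable surfaces*, Phys. Lett. A 293 (2002), 235–246.
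11. L. Pachter, *Combinatorial approaches and conjectures for 2-divisibility problems concerning domino tilings of polyominoes*, Electron. J. Combin. 4 (1997), R29. (The analogue of Theorem 4 for the plain square.)
12. D. Perkinson, *A bijection for domino tilings of the Möbius band*, arXiv:2611.38502.
13. G. Tesler, *Matchings in graphs on non-orientable surfaces*, J. Combin. Theory Ser. B 78 (2000), 198–231.
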